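\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{On the maximal dimension of integrable quasilinear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the largest dimension in which an $n$-component quasilinear system with an irreducible dispersion relation can be integrable by hydrodynamic reductions. For every $n\geq 3$, a non-linearizable system of this kind has at most $n+4$ independent variables. The systems attaining the bound are given explicitly; their number is the integer nearest to $(n+1)^2/12$. Every such system in $n+2$ or $n+3$ variables is a traveling wave reduction of one of them. This answers a question of Ferapontov, Khusnutdinova and Klein, who settled the case $n=2$.

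The proof uses only the existence of double waves. In these dimensions, therefore, the vanishing of the Haantjes tensor is sufficient for integrability.

\bigskip
MSC: 35L40, 37K10, 37K25, 14M12.

\bigskip
Keywords: Multi-dimensional Quasilinear Systems, Hydrodynamic Reductions, Double Waves, Haantjes Tensor, Determinantal Hypersurfaces.
\end{abstract}

\section{Introduction}

The subject of this paper is the class of $n$-component systems
\begin{equation}
{\bf u}_t+\sum_{i=1}^d A_i({\bf u}){\bf u}_{x^i}=0 \label{1}
\end{equation}
in $d+1$ independent variables. For a covector $\xi=(\xi_0,\dots,\xi_d)$ we set $A(\xi)=\xi_0I+\sum\xi_iA_i$. The coefficients are complex analytic, and all statements are local near a generic value of ${\bf u}$. We make two standing assumptions:
\begin{itemize}
\item the dispersion polynomial $\det A(\xi)$ is irreducible;
\item no variable is redundant, that is, no constant $\nu\neq0$ satisfies $A(\nu)\equiv0$.
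\end{itemize}
Systems are {\it equivalent} if they differ by a linear change of the independent variables, a change of ${\bf u}$, and a recombination of the equations. A system is {\it linearizable} if it is equivalent to one with constant coefficients.

An $N$-component hydrodynamic reduction is an ansatz ${\bf u}={\bf u}(R^1,\dots,R^N)$ in which each $dR^i$ is proportional to a covector $\xi^i(R)$. It has to satisfy
\begin{equation}
A(\xi^i)\,\partial_i{\bf u}=0,\qquad \partial_j\xi^i\in\langle\xi^i,\xi^j\rangle\quad(i\neq j), \label{red}
\end{equation}
where $\partial_i=\partial/\partial R^i$ and the brackets denote the linear span. The second relation is Tsarev's commutativity condition \cite{Tsarev}. Following \cite{FK1,FK3}, a system is called {\it integrable} if, for every $N$, its reductions depend on $(d-1)N$ arbitrary functions of one variable. This is the largest possible number. It means that $\xi^i$ can be prescribed along the $R^i$-axis subject only to the dispersion relation.

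We will need only the case $N=2$. Let us say that (\ref{1}) {\it has double waves} if, at a generic ${\bf u}$, a generic pair of characteristic covectors occurs as $(\xi^1,\xi^2)$ in some two-component reduction. Integrable systems have this property. So do {\it diagonalizable} systems, those for which the Haantjes tensor of $A(\xi)^{-1}A(\eta)$ vanishes for all constant $\xi,\eta$. Indeed, their generic $(1+1)$-dimensional traveling wave reductions have Riemann invariants, and the coordinate surfaces of these are two-component reductions. The link between double waves and the Haantjes tensor is due to \cite{FK4}, where it is also shown that diagonalizability does not imply integrability in general.

For $d=2$, the integrability conditions for two components were found in \cite{FK2}, and large multi-component families are described in \cite{OS}.

For $d\geq3$, Ferapontov, Khusnutdinova and Klein \cite{FKK} proved that two-component integrable systems exist only for $d\leq5$. They showed that there is exactly one with $d=5$, and that those with $d=3,4$ are its traveling wave reductions. They asked whether a bound $d\leq d(n)$ holds for every $n$, what its value is, and which systems attain it. Other classification results in higher dimensions concern special classes, such as Hamiltonian systems with at most three components in $3+1$ dimensions \cite{FMS}, or pairs of first order equations in four variables \cite{DFKN}. We know of no published bound for $n\geq3$.

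To state the answer, take integers $k_1\geq k_2\geq k_3\geq0$ with $k_1+k_2+k_3=n-2$. Let $P=(P_1,P_2,P_3)$ be a triple of polynomials in $\lambda$ with $\deg P_i\leq k_i$. Its $n+1$ coefficients, taken up to a common factor, are the dependent variables. Introduce $n+4$ independent variables $x_{ij}$, set $\nabla_i=\sum_{j=0}^{k_i+1}\lambda^j\,\partial/\partial x_{ij}$, and require
\begin{equation}
P_1(\nabla_2P_3-\nabla_3P_2)+P_2(\nabla_3P_1-\nabla_1P_3)+P_3(\nabla_1P_2-\nabla_2P_1)=0 \label{S}
\end{equation}
identically in $\lambda$. The left-hand side has degree $n-1$ in $\lambda$, and is multiplied by $\rho^2$ when $P$ is multiplied by a function $\rho(x)$. Thus (\ref{S}) is a system of $n$ equations for $n$ unknowns.

\begin{theorem}
Let $n\geq3$, and let (\ref{1}) be a non-linearizable system which has double waves (for instance, an integrable one). Then $d\leq n+3$. If $d=n+3$, the system is equivalent to (\ref{S}) for exactly one triple $(k_1,k_2,k_3)$. If $d=n+2$ or $d=n+1$, it is equivalent to a traveling wave reduction of a system (\ref{S}).

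Conversely, every system (\ref{S}) satisfies the standing assumptions, is non-linearizable, and is integrable.
\end{theorem}

The converse is proved in Sect.~3 and the rest in Sect.~4. Together with \cite{FKK} for $n=2$, and with Example 3 below, the theorem gives the following.

\begin{corollary}
For non-linearizable integrable systems, $d(n)=n+3$ for all $n\geq2$. The number of systems attaining this bound is the integer nearest to $(n+1)^2/12$. If linearizable systems are admitted as well, then $d(n)=n^2-1$ for $n\geq3$, and the extremal system is unique.
\end{corollary}

The count is that of the partitions of $n-2$ into at most three parts. Sect.~3 gives a second consequence.

\begin{corollary}
If $n\geq3$ and $d\geq n+1$, every diagonalizable system (\ref{1}) is integrable and linearly degenerate.
\end{corollary}

In particular, the linear degeneracy conjecture of \cite{FKK} holds in this range. The restriction $n\geq3$ is necessary here, since every two-component system is diagonalizable.

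The method differs from that of \cite{FKK}, which relies on the explicit two-component integrability conditions. We study the poles of the coefficients in the equations for double waves. They force the characteristic variety to be a scroll, and the system is then recovered from the rulings of this scroll.

\section{Examples of integrable systems of maximal dimension}

\noindent{\bf Example 1.} Equation (\ref{S}) is the Frobenius condition for a pair of vector fields:
$$
\Big[\nabla_1-\frac{P_1}{P_3}\nabla_3,\ \ \nabla_2-\frac{P_2}{P_3}\nabla_3\Big]=0 .
$$
For $n=2$, take $P=(v,w,1)$, $\nabla_1=\partial_z-\lambda\partial_x$, $\nabla_2=\partial_y-\lambda\partial_t$ and $\nabla_3=\partial_s-\lambda\partial_r$. This gives the six-dimensional system of \cite{FK3,FKK},
$$
v_t=w_x+wv_r-vw_r,\qquad w_z=v_y+vw_s-wv_s .
$$
Constructions of this kind are well known. They underlie Veronese webs \cite{Zak}, the hierarchies of \cite{BK} and the Chasles systems of \cite{DFKN}. Multi-component linearly degenerate systems, and multi-dimensional extensions of them, were proposed in \cite{OS}. The point of Theorem 1 is that the list (\ref{S}) is complete and that no higher dimension occurs.

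\medskip
\noindent{\bf Example 2.} For $n=3$ the only triple is $(1,0,0)$. Take $P=(u+\lambda v,w,1)$, $\nabla_1=\partial_1+\lambda\partial_2+\lambda^2\partial_3$, $\nabla_2=\partial_4+\lambda\partial_5$ and $\nabla_3=\partial_6+\lambda\partial_7$. With subscripts denoting derivatives, we obtain
\begin{align*}
w_1&=u_4+uw_6-wu_6,\\
w_2&=u_5+v_4+uw_7-wu_7+vw_6-wv_6,\\
w_3&=v_5+vw_7-wv_7 .
\end{align*}
This is the unique non-linearizable three-component integrable system in $6+1$ dimensions. For $n=4,5,6$ there are two, three and four extremal systems, respectively.

\medskip
\noindent{\bf Example 3.} A system with constant coefficients is integrable, since (\ref{red}) is solved by $\xi^i=\xi^i(R^i)$ and ${\bf u}=\sum{\bf u}^i(R^i)$. The map $\xi\mapsto A(\xi)$ is injective, so $d+1\leq n^2$. Equality holds only for the system
$$
\sum_{j=1}^n\frac{\partial u^j}{\partial x_{ij}}=0,\qquad i=1,\dots,n,
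$$
whose dispersion polynomial is the (irreducible) generic determinant. Note that $n^2>n+4$ for $n\geq3$.

\section{Properties of systems (\ref{S})}

\subsection{Dispersion relation and linear degeneracy}

Let $\cE=\cO(k_1+1)\oplus\cO(k_2+1)\oplus\cO(k_3+1)$, a vector bundle on $\PP^1$. A covector $\xi$ is identified with the triple of polynomials $\sum_j\xi_{ij}\lambda^j$. Thus $\xi\in H^0(\cE)$, while $P\in H^0(\cE(-1))$. A tangent vector to the space of dependent variables is an element $r\in H^0(\cE(-1))$ taken modulo $P$. The symbol of (\ref{S}) is
\begin{equation}
A(\xi)r=\det(P,\xi,r)\in H^0(\cO(n-1)). \label{symbol}
\end{equation}
A generic $P$ has no zeros, so it defines a subbundle $\cO(1)\subset\cE$. The quotient is $E=\cO(a_1)\oplus\cO(a_2)$ with $a_1+a_2=n$. Here $a_i\geq1$, because $\cE(-1)$ is globally generated. The map $H^0(\cE)\to H^0(E)$ is onto, and (\ref{symbol}) is the Sylvester matrix of the two components of the image of $\xi$. The dispersion polynomial is their resultant, which is irreducible.

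Moreover, $A(\xi)=0$ exactly when $\xi\in\langle P,\lambda P\rangle$. These subspaces vary with $P$ and have zero intersection. Hence no variable is redundant, and the system is not linearizable.

A generic characteristic covector has the form
\begin{equation}
\xi=(\lambda-q)r+\kappa P, \label{char}
\end{equation}
where $q,\kappa$ are scalars and $r$ spans $\ker A(\xi)$. Since $\xi=(\lambda-q-\epsilon\kappa)r+\kappa(P+\epsilon r)$, the same covector stays characteristic as $P$ moves in the direction $r$. This is the property of linear degeneracy. It is inherited by traveling wave reductions, which are obtained by restricting $\xi$ to a fixed subspace $V\subset H^0(\cE)$.

\subsection{Hydrodynamic reductions}

Choose functions $q_i(R^i)$ and $\kappa_i(R^i)$ with $q_i\neq q_j$, and let $P(R)$ solve the linear system
\begin{equation}
\partial_i\partial_jP=\frac{\kappa_i\partial_jP-\kappa_j\partial_iP}{q_i-q_j},\qquad i\neq j. \label{EPD}
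\end{equation}
Systems of this Euler--Poisson--Darboux type are familiar in the present context \cite{Pavlov,FK3}. The coefficients $\Gamma_{ij}=\kappa_j/(q_j-q_i)$ satisfy, for distinct $i,j,k$,
$$
\partial_k\Gamma_{ij}=0=\Gamma_{ij}\Gamma_{jk}+\Gamma_{ik}\Gamma_{kj}-\Gamma_{ij}\Gamma_{ik}.
$$
Hence (\ref{EPD}) is compatible, and $P$ can be prescribed on the coordinate axes. Put $\xi^i=(\lambda-q_i)\partial_iP+\kappa_iP$. Then $\det(P,\xi^i,\partial_iP)=0$, and (\ref{EPD}) gives
\begin{equation}
\partial_j\xi^i=\frac{\kappa_i\xi^j-\kappa_j\xi^i}{q_i-q_j}. \label{xi}
\end{equation}
Thus conditions (\ref{red}) hold.

By (\ref{char}), any generic curve of characteristic covectors along the $R^i$-axis arises in this way, after a rescaling of $P$ and $\xi^i$ along the axis. This gives $(d-1)N$ arbitrary functions, so (\ref{S}) is integrable. If each $\xi^i$ lies in a fixed subspace $V$ along its axis, the linear equations (\ref{xi}) keep it in $V$. Hence traveling wave reductions with an irreducible dispersion relation are integrable too.

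\section{Proof of Theorem 1}

Throughout this section $n\geq3$, the system has double waves, and $m=d+1\geq n+2$. We show that it is either linearizable or the restriction of some system (\ref{S}) to a subspace $V\subset H^0(\cE)$. Since $\dim H^0(\cE)=n+4$, this yields the bound as well.

\subsection{Conditions for double waves}

Fix a generic ${\bf u}$. Let $V$ be the $m$-dimensional space of covectors, $T$ the tangent space at ${\bf u}$, and $W$ the target space of the maps $A(\xi)$. Set
$$
D(\xi)=\det A(\xi),\qquad X=\{\xi\in V: D(\xi)=0\},\qquad V_0=\{\nu\in V: A(\nu)=0\}.
$$
By the second standing assumption, if $V_0$ does not depend on ${\bf u}$ then $V_0=0$. The words `line' and `plane' are used in the projective sense.

At a smooth point $\xi\in X$, the right and left kernels of $A(\xi)$ are spanned by single vectors $r(\xi)$ and $l(\xi)$. The linear form $l(\xi)A(\cdot)r(\xi)$ is a nonzero multiple of $dD_\xi$. If a line meets $X$ in $n$ distinct points, the corresponding vectors $r$ form a basis of $T$, and the vectors $l$ form a basis of $W^*$. As $X$ is irreducible, the vectors $r(\xi)$ span $T$ when $\xi$ runs over any open subset of $X$, and likewise for $l(\xi)$.

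We will also use an elementary fact:
\begin{itemize}
\item[($*$)] if two linear maps satisfy $L_1\xi\wedge L_2\xi=0$ for all $\xi$, and $L_1$ has rank at least two, then $L_2$ is a constant multiple of $L_1$.
\end{itemize}

By a {\it section of degree $k$} we mean a rational function of $\eta\in X$ and $s\in\ker A(\eta)$ which is linear in $s$ and homogeneous of degree $k$ in $\eta$. It is {\it regular} at $\eta_0\in X$ if it equals $\phi(\eta)s$, where $\phi$ is a row vector of rational functions on $V$ defined at $\eta_0$.

\begin{lemma}
(a) If $\phi(\eta)$ is a polynomial row vector and $\phi(\eta)r(\eta)=0$ on $X$, then $\phi=\psi A$ with $\psi$ polynomial.

(b) A section of degree $k$ which is regular outside a subset of codimension two in $X$ equals $\phi(\eta)s$, with $\phi$ polynomial of degree $k$. In particular, it is zero if $k<0$.
\end{lemma}

\proof (a) The row $\phi\,{\rm adj}A$ vanishes on $X$, so it equals $D\psi$. Now multiply by $A$.

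(b) Let $M$ be the $\mathbb C[V]$-module of polynomial rows modulo the rows $\psi A$. By (a), it embeds in the space of rational sections, and its localizations consist of the regular ones. It has a free resolution of length one and support $X$, so it is Cohen--Macaulay (compare \cite{Beau}). Elements of a Cohen--Macaulay module extend across subsets of codimension two in its support. \qed

Consider a two-component reduction with $(\xi^1,\xi^2)=(\xi,\eta)$ and $(\partial_1{\bf u},\partial_2{\bf u})=(r,s)$ at the given point. Differentiating (\ref{red}), we get
\begin{equation}
\begin{aligned}
A(\xi)w+c\,A(\eta)r&=-\partial_sA(\xi)\,r,\\
A(\eta)w+\tilde c\,A(\xi)s&=-\partial_rA(\eta)\,s .
\end{aligned} \label{dw}
\end{equation}
Here $w=\partial_1\partial_2{\bf u}$, the coefficients $c,\tilde c$ are scalars, and $\partial_s$ denotes the derivative in ${\bf u}$ along $s$ at a fixed covector. The solvability of (\ref{dw}) for generic $\xi,\eta\in X$ is the only hypothesis we use. Applying $l(\xi)$ to the first equation gives
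\begin{equation}
c\;dD_\xi(\eta)=-\partial_sD(\xi). \label{c}
\end{equation}

\begin{lemma}
For generic $\xi,\eta$ the solution of (\ref{dw}) is unique. For fixed $(\xi,r)$, the function $c$ and the components of $w$ are sections of degrees $-1$ and $0$, respectively. They are regular at every $\eta$ such that the line $\xi\eta$ is not contained in $X$.
\end{lemma}

\proof Equations (\ref{dw}) imply, for all $t\neq0$,
$$
A(\xi+t\eta)\,\big(t^{-1}c\,r+w+t\,\tilde c\,s\big)=-\partial_sA(\xi)\,r-t\,\partial_rA(\eta)\,s .
$$
If the line $\xi\eta_0$ is not in $X$, choose three nonzero values of $t$ for which $A(\xi+t\eta_0)$ is invertible. Solving the three resulting equations expresses $cr$, $w$ and $\tilde cs$ as linear functions of $s$, with coefficients defined at $\eta_0$. The degrees are read off from (\ref{dw}). \qed

\subsection{Rulings of the characteristic variety}

Call $X$ a {\it scroll} if, for generic $\xi\in X$, the union of the lines in $X$ through $\xi$ has a component of codimension one in $X$. By Lemma 2, these components are the only divisors along which $c$ and $w$ can have poles. The next lemma is a case of a classical theorem of B.~Segre (see \cite{Rogora}).

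\begin{lemma}
If $X$ is a scroll, there is exactly one such component, and it is a linear subspace of codimension two in $V$.
\end{lemma}

\proof Let $K$ be the union of these components. It is a cone with vertex $\xi$. A generic $\PP^3$ through $\xi$ cuts $X$ in an irreducible surface of degree $n$, of which $\xi$ is a generic point, and it cuts $K$ in $\deg K$ distinct lines. A surface with two lines through its generic point is a plane or a quadric. Since $n\geq3$, we get $\deg K=1$. \qed

Thus a scroll is the union of {\it rulings} $F_p$, where $p$ runs over a smooth projective curve $C$, and a generic point lies on exactly one ruling. The quotients $E_p=V/F_p$ form a rank two bundle $E$ on $C$. Let $\pi_p:V\to E_p$ be the projection, so that $\pi\xi\in H^0(E)$ for $\xi\in V$. A generic line $\xi\eta$ meets $F_p$ precisely at the zeros of $\pi\xi\wedge\pi\eta$, and these are simple. Hence $\deg E=n$. Let $V_1=\bigcap F_p$ be the kernel of $\pi$. We record three facts.

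\medskip
(i) {\it One has $V_0\subset V_1$. Equality holds if the right or the left kernel is constant along the generic ruling.}

Indeed, if $\nu\in V_0$ then $F_p+\langle\nu\rangle\subset X$, and $X$ contains no hyperplane. Conversely, if $\nu\in V_1$ and the kernels are constant along the rulings, then $A(\nu)$ annihilates all of them.

\medskip
(ii) {\it One has $\dim V/V_1\leq n+2$. In the case of equality, $C=\PP^1$, $V/V_1=H^0(E)$, and $E=\cO(a_1)\oplus\cO(a_2)$ with $a_i\geq1$.}

Indeed, a generic section gives an exact sequence $0\to\cO\to E\to\det E\to0$. Also $h^0(\det E)\leq n+1$, with equality only on $\PP^1$. If some $a_i$ were zero, $X$ would lie in a hyperplane.

\medskip
(iii) Let a prime denote $\partial/\partial p$ in a local trivialization of $E$. Since $X$ is given by $\pi_p\xi=0$, at a generic $\xi\in F_p$ we have, up to a common nonzero factor,
\begin{equation}
dD_\xi(\eta)=\pi_p'\xi\wedge\pi_p\eta,\qquad \partial_sD(\xi)=\pi'_p\xi\wedge(\partial_s\pi_p)\xi . \label{dD}
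\end{equation}
The map $\pi'_p:F_p\to E_p$ has rank one or two for generic $p$. In the equality case of (ii) the rank is two.

Suppose the rank is two. For $\eta\in F_q$ we have $\pi_p\eta=(p-q)\pi'_p\eta+O((p-q)^2)$. So the function $dD_\xi(\eta)$ of $\eta\in X$ has a simple zero along $F_p$.

If the rank is one, $X$ is called {\it developable}. The tangent hyperplane $H_p=\ker h_p$, with $h_p\in V^*$, is then constant along the ruling, and $F_p=\ker h_p\cap\ker h'_p$. The form $h''_p$ does not vanish on $F_p$, because the rulings move. So $h_p(\eta)$ has a zero of order exactly two along $F_p$.

\subsection{The three cases}

If $D$ depends on ${\bf u}$, then $c\not\equiv0$ by (\ref{c}), because $D$ is monic in $\xi_0$. By Lemmas 1 and 2, $c$ then has a pole, so $X$ is a scroll. This leaves three cases.

\bigskip
\noindent{\bf Case 1. $D$ does not depend on ${\bf u}$.} We show that the system is linearizable.

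Here $c=\tilde c=0$. We claim that $w$ has no poles. Suppose it has one; then $X$ is a scroll and the pole lies along the ruling $F_p\ni\xi$. By (\ref{dw}), its leading coefficient at a generic $\eta\in F_p$ is annihilated by both $A(\xi)$ and $A(\eta)$. So the right kernel is constant along the rulings, and is spanned by a vector field $r_p({\bf u})$.

The rulings do not depend on ${\bf u}$, so we may differentiate $A(\xi)r_p=0$ at fixed $\xi$. For $\eta\in F_q$, $r=r_p$ and $s=r_q$, equations (\ref{dw}) then become
$$
w=\partial_{r_q}r_p+\alpha\,r_p=\partial_{r_p}r_q+\tilde\alpha\,r_q
$$
for some scalars $\alpha,\tilde\alpha$. Hence $\alpha\,r_p\wedge r_q=[r_p,r_q]\wedge r_q$. The right-hand side vanishes at $q=p$, while $r_p\wedge r_q$ has only a simple zero there. So $\alpha$ and $w$ are regular, a contradiction.

By Lemma 1(b), $w$ is a linear function of $s$ which does not otherwise depend on $\eta$. By the symmetry of (\ref{dw}), it is a symmetric bilinear form $w(r,s)$ on $T$. Lemma 1(a), applied to the first equation in (\ref{dw}), gives
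$$
\partial_sA(\xi)+A(\xi)\,w(s,\cdot)=\Omega(s)A(\xi),\qquad \xi\in V,
$$
for some matrix $\Omega(s)$. Thus every $A(\xi)$ is parallel with respect to the torsion-free connection $\partial_s-w(s,\cdot)$ on $T$ and the connection $\partial_s-\Omega(s)$ on $W$.

The curvature operators on $T$ therefore preserve all the lines $\langle r(\xi)\rangle$. The corresponding eigenvalue takes finitely many values on the irreducible variety $X$, so it is constant. Hence the curvature is a scalar two-form times the identity. Since $n\geq3$, the first Bianchi identity forces this form to vanish. Both connections are then flat. In flat coordinates and a parallel frame of $W$, the system has constant coefficients.

\bigskip
\noindent{\bf Case 2. $D$ depends on ${\bf u}$, and $X$ is developable.} We show that $m\leq n+1$, so that this case does not occur.

\medskip
{\it Step 1: $V_0=0$.} Let $\nu({\bf u})\in V_0$ be analytic in ${\bf u}$, and put $\beta(s)=\partial_s\nu$. Then $\partial_sA(\nu)=-A(\beta(s))$. It suffices to prove that $\beta(s)\in V_0$, for then $V_0$ is constant.

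Subtract equations (\ref{dw}) for $(\xi,\eta)$ from those for $(\xi+\nu,\eta)$. Applying $l(\eta)$ to the second difference shows that $\tilde c$ is unchanged, so $w$ changes by a multiple $fs$ of $s$. The first difference reads
\begin{equation}
A(\beta(s))\,r=f\,A(\xi)s+\gamma\,A(\eta)r \label{beta}
\end{equation}
for some scalar $\gamma$. Applying $l(\xi)$, with $\xi\in F_p$, gives $\gamma=h_p(\beta(s))/h_p(\eta)$. So, for fixed $(\eta,s)$, $\gamma$ is a function of $p$ alone.

Suppose first that $\gamma'\neq0$. The covector $v=\beta(s)-\gamma(p)\eta$ lies in $H_p$. It is not in $F_p$, since $h'_p(v)=\gamma'h_p(\eta)$. The lines $\xi v$ with $\xi\in F_p$ fill $H_p$, so a generic one is not contained in $X$. From (\ref{beta}) we get
\begin{equation}
A(\xi+tv)(r-tfs)=-t^2f\,y,\qquad y=A(\beta(s))s . \label{y}
\end{equation}
The vector $y$ does not depend on $\xi$.

Take a generic plane through the line joining $\eta$ and $\beta(s)$. Let $Y$ be its intersection with $X$, omitting that line if it is a component. A generic point $\xi$ of any component of $Y$ is a generic point of $X$. The tangent line to $Y$ at $\xi$ is $\xi v$, which is not in $X$. So no component of $Y$ is a line, and the tangents at two generic points $\xi_1,\xi_2\in Y$ meet at a point $\zeta\notin X$.

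By (\ref{y}), both vectors $r(\xi_i)-t_if_is$ are nonzero multiples of $A(\zeta)^{-1}y$. Hence $r(\xi_1),r(\xi_2),s$ are linearly dependent. By continuity, this holds for any two points of $Y$ that are smooth on $X$. But a generic line through $\eta$ in our plane contains $n-1\geq2$ such points whose kernels, together with $s$, are independent. This is a contradiction.

So $\gamma$ does not depend on $p$. As a function of $(\eta,s)$, it is a section of degree $-1$ which is regular outside $\bigcap\ker h_p=V_1$. This set has codimension at least two in $X$. Thus $\gamma=0$ and $\beta(s)\in V_1$.

Now (\ref{beta}) shows that $f$, as a function of $(\xi,r)$, is a section of degree $-1$. It is regular outside the linear subspace $\{\xi:A(\xi)s=0\}$ of $X$. If this subspace has codimension at least three in $V$, then $f=0$, and so $A(\beta(s))=0$. Otherwise it is the ruling through $\eta$, and $V_1=V_0$ by (i). In both cases $\beta(s)\in V_0$, as required.

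\medskip
{\it Step 2: the bound.} Fix a generic $\xi\in F_p$. By (\ref{c}), $c\,h_p(\eta)=\theta s$ for a nonzero row $\theta$. By (iii) and Lemma 2, the section $c\,h'_p(\eta)^2$ is regular in codimension one. So it equals $\phi(\eta)s$ with $\phi$ linear. Lemma 1(a) provides a linear map $L:V\to W^*$ with
$$
h_p(\eta)\phi(\eta)-h'_p(\eta)^2\theta=(L\eta)A(\eta).
$$
We restrict $L$ to $H_p$, and choose it to depend analytically on $p$ near a generic point of $C$. Then $(L\eta)A(\eta)=-h'_p(\eta)^2\theta$ on $H_p$. Consequently $\ker L\subset F_p$, and
\begin{equation}
(L\zeta)A(\eta)+(L\eta)A(\zeta)=0\qquad(\zeta\in F_p,\ \eta\in H_p). \label{pol}
\end{equation}

Suppose that $L|_{F_p}$ has rank at most one. Then (\ref{pol}) shows that the left kernel is constant along $F_p$. By (i), $V_1=V_0=0$. By (ii) and (iii), $m\leq n+1$.

Suppose instead that $L|_{F_p}$ has rank at least two. For a family $\zeta(p)\in F_p$ we have $\zeta'\in H_p$. The expression $\dot L\zeta=(L\zeta)'-L(\zeta')$ depends only on the value of $\zeta$ at $p$, and does so linearly. Differentiating $(L\zeta)A(\zeta)=0$ and using (\ref{pol}), we get $(\dot L\zeta)A(\zeta)=0$. By ($*$), $\dot L$ is a multiple of $L|_{F_p}$.

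It follows that the derivative of a family $\zeta(p)\in\ker L$ again lies in $\ker L$. So $\ker L$ does not depend on $p$. If $\zeta\in\ker L$, then by (\ref{pol}) all the left kernels $L\eta$, $\eta\in F_p$, annihilate $A(\zeta)$. As $p$ varies they span $W^*$, so $\zeta\in V_0=0$. Thus $L$ embeds the hyperplane $H_p$ in $W^*$, and again $m\leq n+1$.

\bigskip
\noindent{\bf Case 3. $D$ depends on ${\bf u}$, and $X$ is a non-developable scroll.} We show that the symbol is a Sylvester matrix, and find how it varies with ${\bf u}$.

\medskip
{\it Step 1: variation of the rulings.} Fix a generic $\xi\in F_p$. By (\ref{c}) and (iii), $c$ has a simple pole along $F_p$. So $c\,\pi_p\eta$ is regular in codimension one, and equals $\theta(s)$ for a nonzero linear map $\theta:T\to E_p$. By Lemma 1(a), there is a nonzero $l\in W^*\otimes\det E_p$ with
\begin{equation}
l\,A(\eta)s=\pi_p\eta\wedge\theta(s)\qquad\mbox{for all }\eta\in V,\ s\in T. \label{l}
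\end{equation}
Thus $l$ spans the left kernel along $F_p$, and $V_0=V_1$ by (i).

The pair $(l,\theta)$ is determined by $p$ up to a factor. Fix a choice $(l_p,\theta_p)$ which is rational in $p$. Then
\begin{equation}
c\,\pi_p\eta=z_p(\xi)\,\theta_p(s),\qquad s=r(\eta), \label{z}
\end{equation}
for a function $z_p\not\equiv0$ on $F_p$. The map $\theta_p$ is onto, since the direction of $\pi_p\eta$ is not constant on $X$. Combining (\ref{c}), (\ref{dD}) and (\ref{z}), we obtain
$$
\pi'_p\xi\wedge\big[(\partial_s\pi_p)\xi+z_p(\xi)\theta_p(s)\big]=0 .
$$
This holds for all $s\in T$ by linearity. Taking two vectors $s$ with independent $\theta_p(s)$, we see that the products of $z_p$ with two independent linear forms are quadratic polynomials. So $z_p$ is linear. By ($*$), there is a scalar $b(s)$, linear in $s$, such that
\begin{equation}
\big(\partial_s\pi_p+b(s)\pi'_p\big)\xi=-z_p(\xi)\,\theta_p(s),\qquad \xi\in F_p. \label{var}
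\end{equation}
Since $\pi_p'$ has rank two on $F_p$, this relation determines $b$ and $z_p$ uniquely.

\medskip
{\it Step 2: equality holds in (ii).} This is immediate if $V_0=0$, since $m\geq n+2$. Otherwise $V_0$ is not constant, so there is a family $\nu({\bf u})\in V_0$ for which $\beta(s)=\partial_s\nu$ does not always lie in $V_0$. Differentiating $\pi_p\nu=0$ and using (\ref{var}) gives
$$
\pi_p\beta(s)=z_p(\nu)\theta_p(s).
$$
In particular, $z_p(\nu)\neq0$ for generic $p$.

Take generic $q$ and $\eta\in F_q$, and let $s=r(\eta)$. By (\ref{z}), $\pi\beta(s)=\gamma\,\pi\eta$ for a rational function $\gamma$ on $C$. The only zero of $\pi\eta$ is a simple one at $q$. On the other hand $\theta_q(s)\neq0$, because $c$ does have a pole along the ruling. So $\gamma$ has exactly one pole, and it is simple. Hence $C=\PP^1$; let $\lambda$ be an affine coordinate on it.

The space $\pi V$ contains $\pi\eta$ and $\gamma\,\pi\eta$. It therefore contains $g=\pi\eta/(\lambda-q)$ and $\lambda g$. Put
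$$
G=\{g\in H^0(E(-1)):\ g,\ \lambda g\in\pi V\}.
$$
We have shown that $\pi F_q=(\lambda-q)G$ for generic $q$. So the kernel of the bundle map $\pi V\otimes\cO\to E$ is $G\otimes\cO(-1)$. Comparing degrees and ranks gives $n=\dim G=\dim\pi V-2$.

\medskip
{\it Step 3: the symbol.} Regard $l$ and $\theta$ as linear maps from $W$ and $T$ to the rational sections of $\det E$ and $E$. The map $l$ is injective since the $l_p$ span $W^*$. The map $\theta$ is injective by (\ref{l}), since $D\neq0$.

For a generic $\eta\in X$ we have $\pi\eta=(\lambda-q)g$, where $g\in H^0(E(-1))$ has no zeros. By (\ref{l}), $\theta(r(\eta))$ is a rational multiple of $g$. Rescale $(l,\theta)$ so that $\theta(r(\eta))=g$ for one such $\eta$. The exact sequence $0\to\cO(1)\to E\to\cO(n-1)\to0$ defined by $g$ shows that
$$
l(W)\supset H^0(E)\wedge g=H^0(\cO(n-1)).
$$
Both sides have dimension $n$, so they are equal. Now (\ref{l}) gives $H^0(E)\wedge\theta(s)\subset H^0(\cO(n-1))$ for all $s$. As $E$ is globally generated, $\theta(s)\in H^0(E(-1))$. Counting dimensions, we conclude that
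\begin{equation}
\theta:T\to H^0(E(-1))\ \mbox{ is an isomorphism},\qquad A(\xi)s=\pi\xi\wedge\theta(s). \label{syl}
\end{equation}

\subsection{Reconstruction of the system}

It remains to integrate (\ref{var}) in Case 3. We work near a generic point $({\bf u},p)$. Let $e_1,e_2\in V^*$ be the components of $\pi_p$, and put $e_3=e_1'$, $e_4=e_2'$. These four vectors are independent, because $X$ is not developable. Extend $z_p$ to an element $z\in V^*$. Equation (\ref{var}) says that
\begin{equation}
de_1=\omega^0e_3+\omega^1z,\qquad de_2=\omega^0e_4+\omega^2z\qquad\bmod\ e_1,e_2, \label{frame}
\end{equation}
where $\omega^0=dp-b$ and $(\omega^1,\omega^2)=-\theta_p$. These three one-forms are independent. Equations (\ref{frame}) keep their form if $(e_1,e_2)$, $(e_3,e_4)$ and $(\omega^1,\omega^2)$ are all transformed by the same variable matrix.

We will use the following remark. A constant subspace of $V^*$ which always contains $e_1,e_2$ is the whole of $V^*$, because its annihilator lies in $V_1=V_0$ for all ${\bf u}$.

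\begin{lemma}
The differential of the map $({\bf u},p)\mapsto\Pi=\langle e_1,e_2,z\rangle\in{\rm Gr}(3,V^*)$ is a nonzero multiple of $\omega^0$.
\end{lemma}

\proof The differential is nonzero since $\Pi$ cannot contain both $e_3$ and $e_4$. Below we complete $e_1,\dots,e_4$ to a frame of $V^*$ and write $de_i=\omega_i^je_j$, so that $d\omega_i^k=\omega_i^j\wedge\omega_j^k$. The sign $\equiv$ means equality modulo $\omega^0$.

\medskip
(a) Let $z\in\langle e_1,\dots,e_4\rangle$. We may assume that $z=e_3$. Then $\omega_1^3=\omega^0+\omega^1$, $\omega_2^3=\omega^2$ and $\omega_2^4=\omega^0$ are independent. Also $\omega_1^4=0$, and $\omega_1^k=\omega_2^k=0$ for $k\geq5$. Differentiating the last relations gives
$$
\omega_1^3\wedge\omega_3^k=0,\qquad \omega_2^3\wedge\omega_3^k+\omega^0\wedge\omega_4^k=0 .
$$
So $\omega_3^k=0$ and $\omega_4^k\equiv0$ for $k\geq5$. Some $\omega_4^k$ is nonzero, since otherwise $\langle e_1,\dots,e_4\rangle$ would be constant and $m=4$. Now $0=d\omega_3^k=\omega_3^4\wedge\omega_4^k$ gives $\omega_3^4\equiv0$. This proves the claim in case (a).

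\medskip
(b) Let $z\notin\langle e_1,\dots,e_4\rangle$, and put $e_5=z$. Differentiating $\omega_1^4=\omega_2^3=0$ and $\omega_1^3=\omega_2^4=\omega^0$ gives
$$
\omega^1\wedge\omega_5^4\equiv\omega^2\wedge\omega_5^3\equiv0,\qquad d\omega^0\equiv\omega^1\wedge\omega_5^3\equiv\omega^2\wedge\omega_5^4 .
$$
Hence, for some function $\tau$,
$$
\omega_5^3\equiv\tau\omega^2,\qquad\omega_5^4\equiv-\tau\omega^1,\qquad d\omega^0\equiv\tau\,\omega^1\wedge\omega^2 .
$$
For $k\geq6$, differentiating $\omega_1^k=\omega_2^k=0$ gives
$$
\omega_5^k=\mu_k\omega^0,\qquad\omega_3^k\equiv\mu_k\omega^1,\qquad\omega_4^k\equiv\mu_k\omega^2 .
$$
If $\tau=0$, the claim follows.

Suppose that $\tau\neq0$. Differentiating $\omega_5^k=\mu_k\omega^0$ and comparing the coefficients of $\omega^1\wedge\omega^2$, we get $\tau\mu_k=-2\tau\mu_k$. So $\mu_k=0$, and $\omega_3^k,\omega_4^k$ are multiples of $\omega^0$. Their differentials are $\equiv0$ by the structure equations, whereas $d\omega^0\not\equiv0$. So they vanish. Thus $\langle e_1,\dots,e_5\rangle$ is constant, which forces $m=5$ and $n=3$.

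To exclude this last possibility, let the frame of $E_p$ vary freely, so that $\omega_1^2$ is independent of $\omega^0,\omega^1,\omega^2$. The point $[e_1]$ then sweeps out a hypersurface germ $\Sigma\subset\PP(V^*)=\PP^4$. It contains the lines $\langle e_1,e_2\rangle$ and is not a hyperplane. When $[e_1]$ is held fixed we have $\omega_1^2=\omega^0=\omega^1=0$, and so
$$
de_2=\omega^2e_5\ \bmod e_1,e_2,\qquad de_5=\tau\omega^2e_3\ \bmod e_1,e_2,e_5 .
$$
Hence the lines through a generic point of $\Sigma$ form a one-parameter family which does not lie in a plane.

Write $\Sigma$ as a graph $f_2+f_3+\dots$ over its tangent space at that point, with $f_j$ homogeneous of degree $j$. Every $f_j$ vanishes on the directions of these lines, and $f_2\neq0$. So $f_2$ is non-degenerate and divides $f_3$. By the Maschke--Pick--Berwald theorem (see \cite{NS}), a hypersurface with this property at every point is a piece of a smooth quadric. For fixed ${\bf u}$, however, the lines $\langle e_1,e_2\rangle$ sweep out the cubic scroll associated with $E=\cO(1)\oplus\cO(2)$. This is impossible, since every surface on a smooth quadric in $\PP^4$ has even degree \cite[Ex.~II.6.5]{Hart}. \qed

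By Lemma 4, the subspaces $\Pi$ form a curve in ${\rm Gr}(3,V^*)$ which does not depend on ${\bf u}$. It is algebraic, because $\Pi$ is rational in $p$. For each ${\bf u}$, the curve $C$ maps onto it birationally. Indeed, for $p\neq\tilde p$ the map $V\to E_p\oplus E_{\tilde p}$ is onto, so the two subspaces $\langle e_1,e_2\rangle$ cannot lie in the same $\Pi$.

We may therefore use one coordinate $\lambda$ on this fixed rational curve as the parameter $p$ for all ${\bf u}$. Then $b=0$. The duals $\Pi^*$ form a fixed rank three bundle $\cE$ on $\PP^1$, and $\pi$ factors through a surjection $\cE\to E$. The map $V\to H^0(\cE)$ is injective, since its kernel lies in $V_0$ for all ${\bf u}$.

Let $\cL\subset\cE$ be the kernel of $\cE\to E$, a line subbundle depending on ${\bf u}$. Its derivative along $s$ is a homomorphism $\cL\to E$. By (\ref{var}), this homomorphism is $z\otimes\theta(s)$. Here $z$ is regarded as a rational homomorphism $\cL\to\cO(1)$. It is regular, since by (\ref{syl}) the sections $\theta(s)$ generate $E(-1)$.

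We now remove the zeros of $z$. Let $\lambda_0({\bf u})$ be a zero of order $j$; we may assume it is finite. Let $y({\bf u},\lambda)\in\mathbb C^2$ be affine coordinates of the point $\cL_\lambda\in\PP(\cE_\lambda)$, for $\lambda$ near $\lambda_0$. At fixed $\lambda$ we have
$$
dy=(\lambda-\lambda_0)^j\,\vartheta(\lambda),
$$
where $\vartheta(\lambda)$ is a pair of independent one-forms in ${\bf u}$. Take the exterior derivative, divide by $(\lambda-\lambda_0)^{j-1}$, and set $\lambda=\lambda_0$. The result is $d\lambda_0\wedge\vartheta(\lambda_0)=0$. So $\lambda_0$ is constant, and then so is the direction $\cL_{\lambda_0}$.

Replace $\cE$ by the bundle whose sections may have a simple pole at $\lambda_0$ with residue in this direction. The new bundle is again independent of ${\bf u}$, and its space of sections still contains $V$. The quotient $E$ is unchanged, while $\deg\cL$ increases by one. After finitely many such steps $z$ has no zeros, so that $\cL\cong\cO(1)$.

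The inclusion $\cL\subset\cE$ is now given by a section $P({\bf u})\in H^0(\cE(-1))$, defined up to a factor, and there is an exact sequence
$$
0\to\cO\stackrel{P}{\longrightarrow}\cE(-1)\to E(-1)\to0 .
$$
Hence $\cE(-1)$ is globally generated of degree $n-2$. That is, it equals $\cO(k_1)\oplus\cO(k_2)\oplus\cO(k_3)$ with $k_i\geq0$ and $k_1+k_2+k_3=n-2$. Modulo $P$, the differential $dP$ is a nonzero scalar multiple of $\theta$. By (\ref{syl}), the point $[P]\in\PP^n$ can be taken as the new dependent variable, and the symbol becomes a nonzero multiple of $\det(P,\xi,\partial_sP)$. This is the symbol (\ref{symbol}), restricted to $V\subset H^0(\cE)$.

Finally, the curve of subspaces $\Pi$ was constructed from the system in an invariant way. For the system (\ref{S}), the rulings are $F_\lambda=\{\xi:\xi(\lambda)\in\langle P(\lambda)\rangle\}$, and (\ref{var}) holds with $b=0$ and $\xi(\lambda)=z(\xi)P(\lambda)$. So $\Pi=\langle\nabla_1,\nabla_2,\nabla_3\rangle$, and the bundle $\Pi^*$ has splitting type $(k_1+1,k_2+1,k_3+1)$. Different triples therefore give inequivalent systems. Theorem 1 is proved.

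\section{Concluding remarks}

The bound $d(n)=n+3$ depends on the irreducibility of the dispersion relation. A collection of decoupled scalar equations, for example, can involve any number of variables.

Two questions are left open here. First, the classification is over $\mathbb C$, and we have not listed the real forms. Second, we have not classified the systems with $3\leq d\leq n$. Case 1 and Lemma 3 apply in that range as well, so a non-linearizable system with double waves still has a scroll as its characteristic variety. However, our argument no longer excludes developable scrolls or base curves of positive genus. Other constructions are also available there, such as the contact Lax pairs of \cite{Serg}.

\end{document}
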